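# Hecke $L$-values, CM theta functions and mod $\ell$ non-vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burungale, He, Kobayashi and Ota found the $\ell$-adic valuation of self-dual Hecke $L$-values along the anticyclotomic $\mathbb Z_p$-extension of an imaginary quadratic field. We give a short proof of their theorem, based on a linear independence of theta functions on a CM elliptic curve modulo $\ell$. It uses no ergodic theory, no comparison of automorphic and CM periods, and no earlier non-vanishing theorem. The method also covers $\ell=p$, and it removes the hypothesis $\ell\ge5$ for root number $-1$.

## 1. Introduction

When an $L$-value is twisted along a $\mathbb Z_p$-extension, its algebraic part is expected to be no more divisible by a prime $\ell$ than local reasons force. Washington proved this for Dirichlet characters, and Sinnott [Si] found an algebraic proof. Gillard [Gi] and Schneps [Sc] carried arguments of this kind over to CM elliptic curves. Anticyclotomic twists were then studied by Hida [Hi] through Eisenstein series, and for split $p$ by Finis [Fi1, Fi2] through theta functions. The self-dual case with $p$ inert was settled in [BHKO], by passing to a definite quaternion algebra and applying Ratner's theorem.

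We show that theta functions suffice at split and inert primes alike.

### 1.1. Main results

**1.1.1. Setting.** Let $K\subset\mathbb C$ be imaginary quadratic, with discriminant $-D_K$, class number $h_K$ and quadratic character $\eta$. Let $\lambda$ be a self-dual Hecke character of infinity type $(1,0)$. Thus $\lambda_\infty(z)=z^{-1}$, and $\lambda^*=\lambda|\cdot|_K^{1/2}$ restricts to $\eta$ on $\mathbb A^\times$. Every prime factor of $D_K$ divides $\mathrm N(\operatorname{cond}\lambda)$.

Write $\Gamma$ for the Galois group of the anticyclotomic $\mathbb Z_p$-extension of $K$. Let $\Xi^+_{\lambda,p}$ consist of its finite order characters $\nu$ with root number $\epsilon(\lambda\nu)=+1$.

Fix $\mathbb C\simeq\mathbb C_\ell$, and let $v=v_\ell$ be the valuation with $v(\ell)=1$. Let $\Omega_KO_K$ be the period lattice of a Néron differential on a CM elliptic curve over $\overline{\mathbb Q}$ with good reduction at $v$. Put
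$$L^{\rm alg}(\nu)=\frac{L(1,\lambda\nu)}{\Omega_K},\qquad \mu_\ell(\lambda_q)=\min_{x\in O_{K_q}^\times}v(\lambda_q(x)-1),\qquad \mu_\ell(\lambda)=\sum_{\substack{q\mid \mathrm N(\operatorname{cond}\lambda)\\ q\text{ inert}}}\mu_\ell(\lambda_q).$$

**1.1.2. $(\ell,p)$ non-vanishing.** The main theorem is [BHKO, Thm. 1.1], without its assumption that $\ell\ge5$ when $\epsilon(\lambda)=-1$.

**Theorem 1.1.** *If $\ell\ne p$ are primes not dividing $2\mathrm N(\operatorname{cond}\lambda)$, then*
$$v_\ell(L^{\rm alg}(\nu))=\mu_\ell(\lambda)$$
*for every $\nu\in\Xi^+_{\lambda,p}$ outside a finite set.*

**1.1.3. The case $\ell=p$.** The same method gives the companion result.

**Theorem 1.2.** *Let $p\nmid2\mathrm N(\operatorname{cond}\lambda)$. There is an even integer $c\ge0$ such that, for $\nu\in\Xi^+_{\lambda,p}$ of order $p^t\gg1$ and conductor $p^n$,*
$$v_p(L^{\rm alg}(\nu))=\mu_p(\lambda)+\frac{c}{p^{t-1}(p-1)}-\frac n2+\begin{cases}0&p\text{ split},\\[2pt] \dfrac{p-\epsilon(\lambda)p^{3-n}}{p^2-1}&p\text{ inert}.\end{cases}$$

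*Remark 1.3.* If $n=t+1$, the last term is the closed form of the sum in [BHKO, Thm. 1.3(b)]. Otherwise $p\mid h_K$, and the two expressions differ by a fixed integer shift of $c$. We assert $c\ge0$ only in the normalisation above.

**1.1.4. Relation to prior work.** Both theorems are due to Finis for split $p$, and to [BHKO] for inert $p$. The shape of the inert formula was found in [BKO].

The proof in [BHKO] treats the product $L(1,\lambda\nu)L(1,\lambda\nu^{-1})$ by an explicit Waldspurger formula and Ratner's theorem. It then compares a quaternionic period with $\Omega_K^2$. The comparison takes Finis' theorem as an input. For root number $-1$ it also needs further auxiliary primes and a long computation with supercuspidal newforms. The sequel [BHTY] over CM fields again rests on Ratner's theorem and a period comparison.

The closest work to ours is [Fi1]. From it we take the framework of §2, namely Yang's formula combined with integral theta functions, and the plan of contradicting a relation among theta values by geometry on a power of the curve. Expressing central values as squares of theta sums goes back to Rodriguez Villegas and Zagier [RZ]. The averaging over Galois conjugates is that of Washington and Sinnott. What we add is the use of the vectors in Lemma 4.3 at inert primes, the form and proof of Proposition 3.2, and §5.2. No result of [BHKO], [BHTY], [BKO] or [Fi1, Fi2] is used.

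### 1.2. Strategy

Up to local factors, $L^{\rm alg}(\nu)$ is the square of an integral sum of theta values. The local factors account for $\mu_\ell(\lambda)$.

Suppose that the sum vanishes modulo $\ell$. Averaging over conjugates of $\nu$ leaves a fixed finite sum $\Lambda_1$ of theta functionals on the Heisenberg representation $\rho$ of $K_p$. It must kill the $\nu^{-1}$-eigenvectors of a small subgroup of $U(1)$. If the conductor of $\nu$ is large, these eigenvectors include a translate $\rho(x)W$ of any given finite-dimensional space $W$, whether $p$ is split or inert.

Such a relation forces the pull-backs of an ample line bundle along two independent maps to an elliptic curve to be isomorphic. This is impossible.

### 1.3. Organisation

Section 2 gives the central value formula and Section 3 the independence. Theorem 1.1 is proved in Section 4. Section 5 is needed only for Theorem 1.2.

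### 1.4. Notation

Let $O\subset\mathbb C$ be the valuation ring of $v$, with maximal ideal $\mathfrak m$ and residue field $\mathbb F$. Write $x\sim y$ if $x\in yO^\times$. An element of an $O$-module is *primitive* if it is non-zero modulo $\mathfrak m$. Always $\ell\nmid2D_K$, so $\#O_K^\times\sim1$.

Let $T$ be the norm one torus of $K$. Put $T_q=T(\mathbb Q_q)$, let $U_q$ be its maximal compact subgroup, and put $U=\prod_qU_q$. A superscript $p$ or $\ell$ on an adelic object omits that prime. Schwartz spaces are denoted by $\mathcal S$. Global $L$-functions have no archimedean factor.

## 2. Theta functions and central values

This section expresses the central value as the square of an integral theta sum.

### 2.1. Backdrop

Choose $\tau\in K$ with $\bar\tau=-\tau$ and $\operatorname{Im}\tau>0$, and put $\langle x,y\rangle=\operatorname{Tr}(x\bar y/2\tau)$. Let $\psi$ be the character of $\mathbb A/\mathbb Q$ with $\psi_\infty(s)=e^{2\pi is}$. The Heisenberg representation on $V_q=\mathcal S(\mathbb Q_q)$ and on $V=\mathcal S(\mathbb A_f)$ is
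$$\rho(x_1\tau+x_2)\phi(s)=\psi\big(x_2(s+x_1/2)\big)\phi(s+x_1),\qquad \rho(x)\rho(y)=\psi(\langle x,y\rangle/2)\rho(x+y).$$
We use the bilinear pairing $(\phi,\phi')=\int\phi\phi'$. Put $\phi_\infty(s)=e^{\pi i\tau s^2}$ and
$$\Theta(\phi)=(2\operatorname{Im}\tau)^{1/4}(2\pi/\Omega_K)^{1/2}\sum_{s\in\mathbb Q}\phi(s)\phi_\infty(s)\qquad(\phi\in V).$$

We quote three facts about the dual pair $(U(1),U(1))$. All concern complex representations.

**(W1) Splitting** ([Ku]; cf. [Ya], [MS]). A unitary character $\chi$ of $K_q^\times$ extending $\eta_q$ determines a smooth unitary representation $\omega_\chi$ of $T_q$ on $V_q$ with
$$\omega_\chi(g)\rho(x)\omega_\chi(g)^{-1}=\rho(gx).$$
For a character $\nu$ of $K_q^\times/\mathbb Q_q^\times\simeq T_q$ we have $\omega_{\chi\nu}=\omega_\chi\otimes\nu$.

If $q$ splits, consider a *split model* of $V_q$, in which one factor of $K_q$ acts on $\mathcal S(\mathbb Q_q)$ by translations and the other by characters. There $T_q\simeq\mathbb Q_q^\times$ acts by $\phi(s)\mapsto\xi(g)\phi(gs)$, where $\xi|\cdot|^{-1/2}$ is one of the two components of $\chi$.

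The characters $\lambda_q^*$ give a representation $\omega=\omega_\lambda$ of $T(\mathbb A_f)$ on $V$, and $\Theta$ is $T(\mathbb Q)$-invariant. (The two conventions in use differ by conjugating $\lambda^*$, which does not change the $L$-function. We take the one for which $T(\mathbb R)$ fixes $\phi_\infty$.)

**(W2) Dichotomy** ([HKS, Thm. 6.1], [MS]). There are local root numbers $\epsilon_q(\chi,\tau)=\pm1$, equal to $1$ for split $q$, with
$$\prod_q\epsilon_q(\lambda_q^*,\tau)=\epsilon(\lambda),\qquad \epsilon_q(\chi,r\tau)=\eta_q(r)\epsilon_q(\chi,\tau).$$
For non-split $q$, the space of $T_q$-fixed vectors in $\omega_\chi$ has dimension $(1+\epsilon_q(\chi,\tau))/2$. If $q$ is inert and $\chi$ has conductor $q^n$, then $(-1)^n\epsilon_q(\chi,\tau)$ is independent of $\chi$, and for odd $q$ it equals $(-1)^{\operatorname{ord}_q\tau}$.

**(W3) Rallis inner product formula** ([Ya]; also [Ym, Lem. 10.1]). Give $T(\mathbb A)$ the Tamagawa measure, factored so that each $U_q$ has volume $1$. Put
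$$I(\phi)=\int_{T(\mathbb Q)\backslash T(\mathbb A)}\sum_{s\in\mathbb Q}\omega(g)(\phi_\infty\otimes\phi)(s)\,dg,\qquad Z_q(\phi_q,\phi'_q)=\frac{L(1,\eta_q)}{L(1,\lambda_q)}\int_{T_q}(\omega(g)\phi_q,\phi'_q)\,dg.$$
For pure tensors $\phi,\phi'$ we have, up to a power of $2$,
$$I(\phi)\overline{I(\phi')}=\frac{L(1,\lambda)}{L(1,\eta)}\operatorname{vol}(T(\mathbb R))\,\|\phi_\infty\|^2\prod_qZ_q(\phi_q,\overline{\phi'_q}).$$
Call $q$ *good* if $q\nmid2\mathrm N(\operatorname{cond}\lambda)$ and $\tau$ is a unit at $q$. For such $q$ the vector $1_{\mathbb Z_q}$ is $U_q$-fixed and $Z_q(1_{\mathbb Z_q},1_{\mathbb Z_q})=1$.

Put $Z_q(\phi_q)=Z_q(\phi_q,\phi_q)$ and $C=T(\mathbb Q)\backslash T(\mathbb A_f)/U$.

**Proposition 2.1.** *If $\phi=\otimes\phi_q$ is $U$-fixed, then*
$$\Big(\sum_{g\in C}\Theta(\omega(g)\phi)\Big)^2\sim\frac{L(1,\lambda)}{\Omega_K}\prod_qZ_q(\phi_q).$$

*Proof.* The matrix of $g=\alpha+\beta\tau\in T_q$ in the basis $\tau,1$ has equal diagonal entries. So for $g\ne\pm1$ the kernel of $\omega(g)$ is a multiple of $\psi(\pm(\alpha s^2-2ss'+\alpha s'^2)/2\beta)$. Hence $\omega(g)$ is symmetric for $(\ ,\ )$, as it also is for $g=\pm1$. Since it is unitary,
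$$\overline{\omega(g)\phi}=\omega(g^{-1})\bar\phi.\tag{2.1}$$
As $\phi_\infty$ is real, we get $\overline{I(\bar\phi)}=I(\phi)$.

Now take $\phi'=\bar\phi$ in (W3). The Tamagawa number of $T$ is $2$, so each class in $C$ has volume $2/\#C$, and $\operatorname{vol}T(\mathbb R)\sim1/\#C$. It remains to insert $\#C\sim h_K$, $L(1,\eta)\sim2\pi h_K$ and $\|\phi_\infty\|^2=(2\operatorname{Im}\tau)^{-1/2}$. ∎

### 2.2. Integral theta functions

Let $\mathfrak a\subset K$ be a lattice with $\langle\mathfrak a,\mathfrak a\rangle=d\mathbb Z$ for an even integer $d>0$. Let $V^{\mathfrak a}$ be the space fixed by $\rho(\widehat{\mathfrak a})$.

We recall the classical dictionary (cf. [Mu]). The series $\sum_s\phi(s)e^{\pi i\tau s^2+2\pi isz}$ identifies $V^{\mathfrak a}$ with the sections of a line bundle $\mathcal L$ of degree $d$ on $\mathbb C/\mathfrak a$. Shrinking $\mathfrak a$ corresponds to pull-back, and $\Theta$ is evaluation at the origin. View $x\in\widehat K$ as a torsion point through $\widehat K/\widehat{\mathfrak a}=K/\mathfrak a$. If this point is killed by $d$, then $\rho(x)$ comes from an isomorphism $t_{-x}^*\mathcal L\simeq\mathcal L$, where $t$ denotes translation.

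The curve $\mathbb C/\mathfrak a$ has complex multiplication, so it extends to an elliptic curve $E_{\mathfrak a}$ over $O$. Extend $\mathcal L$ to $E_{\mathfrak a}$ so that $\Theta$ is evaluation in an $O$-basis of the fibre at the origin. This extension is unique, hence compatible with pull-back. Put
$$V_O=\{\phi\in V:\ \Theta(\rho(x)\phi)\in O\text{ for all }x\in\widehat K\}.$$
Put $\mathfrak b=\mathbb Z\tau+\mathbb Z$, and let $\Omega'\mathfrak b$ be the period lattice of a Néron differential on $\mathbb C/\mathfrak b$.

**Lemma 2.2.**

(a) *The functional $\Theta\circ\rho(x)$ is evaluation at $-x$ in an $O$-basis of the fibre, and $V_O\cap V^{\mathfrak a}=H^0(E_{\mathfrak a},\mathcal L)$.*

(b) *We have $V_O=\bigotimes_qV_{q,O}$, where $V_{q,O}=\mathcal S(\mathbb Q_q,O)$ for $q\ne\ell$. Each $V_{q,O}$, including $V_{\ell,O}$, is stable under $\rho(K_q)$ and $\omega(T_q)$.*

(c) *Put $\theta_0=\Theta(1_{\widehat{\mathbb Z}})$. Then $\theta_0^{-1}1_{\mathbb Z_\ell}$ is primitive in $V_{\ell,O}$, and $\theta_0^2\sim\tau^{1/2}\Omega'/\Omega_K$. In particular $\theta_0\sim1$ if $\tau$ is a unit at $\ell$.*

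*Proof.* (a) Shrink $\mathfrak a$ until $d$ kills $x$. The isomorphism defining $\rho(x)$ is a scalar multiple of an isomorphism over $O$. The scalar is a unit because $\rho(x)$ has finite order on $V^{\mathfrak a}$. This gives the first claim. The second follows, since a primitive section has unit value at some torsion point of order prime to $\ell$.

(b) Away from $\ell$, the kernel of $\rho(f)=\int f(x)\rho(x)\,dx$ is a partial Fourier transform of $f$. Hence
$$f\mapsto\rho(f)\ \text{ identifies $O$-valued Schwartz functions with $O$-valued Schwartz kernels.}\tag{2.2}$$
These operators preserve $V_O$, which gives the factorisation.

They also show that for $q\neq\ell$ a $\rho$-stable lattice in $V_q$ is unique up to scaling. So $\omega(g)V_{q,O}=cV_{q,O}$ for a scalar $c$. If $q$ is non-split, then $g$ acts with finite order on each vector. If $q$ splits, then $\xi$ is $O^\times$-valued, because the value of $\lambda$ at a uniformiser above $q$ is an $\ell$-adic unit. In both cases $c\sim1$.

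Finally $V_O$ is $T(\mathbb Q)$-stable by definition. Hence so is $V_{\ell,O}$, and $T(\mathbb Q)$ is dense in $T_\ell$.

(c) The vector $1_{\widehat{\mathbb Z}}$ gives Riemann's theta function $\theta(z)$. Its zeros on $E_{2\mathfrak b}$ have order $4$, so they avoid the origin modulo $\mathfrak m$. This proves primitivity. Jacobi's formula $\pi^2\theta(0)^4=\wp(1/2)-\wp(\tau/2)$ shows that $(\pi\theta(0)^2/\Omega')^2$ is a difference of abscissae of $2$-torsion points on a smooth model. It is therefore a unit. ∎

### 2.3. Test vectors

**Lemma 2.3.** *Let $q\ne\ell$ and $\epsilon_q(\lambda_q^*,\tau)=1$. The $U_q$-fixed part of $V_{q,O}$ is generated over $O[T_q]$ by a primitive vector $\phi_q$ with*
$$v(Z_q(\phi_q))=\begin{cases}-\mu_\ell(\lambda_q)&q\text{ inert and }\lambda_q\text{ ramified},\\0&\text{otherwise}.\end{cases}$$
*The same vector serves for all twists by finite order characters of $T_q/U_q$.*

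*Proof. Split case.* Scale a split model so that $V_{q,O}=\mathcal S(\mathbb Q_q,O)$. The transpose of $\rho(x)$ is $\rho(\bar x)$, so transposition exchanges translations and characters. By Schur's lemma,
$$(\phi,\phi')=c\int\phi(s)\widehat{\phi'}(\kappa s)\,ds$$
for some $c\in\mathbb C^\times$ and $\kappa\in\mathbb Q_q^\times$. Comparing values on the lattice gives $c\sim1$. Moreover
$$\int_{T_q}(\omega(g)\phi,\phi)\,dg=c\int\xi(g)\phi(g)\,d^\times g\int\xi^{-1}(s)\widehat\phi(\kappa s)\,ds.$$
Let $q^n$ be the conductor of $\xi$. Take $\phi_q=1_{\mathbb Z_q}$ if $n=0$, and $\phi_q=\xi^{-1}1_{\mathbb Z_q^\times}$ otherwise. This is a generator, and
$$Z_q(\phi_q)=c\,\xi(\kappa q^n)\,|\kappa|^{-1}\sum_{u\in(\mathbb Z/q^n)^\times}\xi^{-1}(u)\psi(u/q^n).\tag{2.3}$$
The Gauss sum divides $q^n$, so this is a unit.

*Non-split case.* Write $T_q=T'\times\langle\sigma\rangle$, where $\langle\sigma\rangle$ is the $\ell$-Sylow subgroup. It is trivial for ramified $q$, and has order $\sim q+1$ for inert $q$. The module $M=V_{q,O}^{T'}$ is an orthogonal summand of $V_{q,O}$. By (W2) it has finite rank and $\sigma$ has distinct eigenvalues $\zeta$ on it, one of which is $1$. The pairing on $M$ is perfect.

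We claim that $M$ is cyclic over $O[\sigma]$. By (2.2), an endomorphism of $M\otimes\mathbb F$ commuting with $\sigma$ comes from a $T_q$-invariant function in $\mathcal S(K_q,\mathbb F)$. Such a function lifts to an invariant $O$-valued function. Thus the commutant of $\sigma$ on $M\otimes\mathbb F$ is a quotient of its commutant on $M$, which is commutative. A matrix with commutative commutant has a cyclic vector. So $M=O[\sigma]m_0$ by Nakayama's lemma.

The vector $\phi_q=\prod_{\zeta\ne1}(\sigma-\zeta)m_0$ is primitive and spans the fixed line. Since $O=(M,\phi_q)=O\cdot(m_0,\phi_q)$, we obtain
$$(\phi_q,\phi_q)\sim\prod_{\zeta\ne1}(1-\zeta).$$

If $q$ is ramified or $\lambda_q$ is unramified, then $1$ is the only eigenvalue, by (W2). In this case $Z_q(\phi_q)=(\phi_q,\phi_q)\sim1$.

Otherwise $\lambda_q$ defines a non-trivial character $\chi_0$ of $O_{K_q}^\times/\mathbb Z_q^\times\simeq T_q$. By (W2), every character of $\langle\sigma\rangle$ occurs in $M$, except $\chi_0$ when it has $\ell$-power order. Hence $v((\phi_q,\phi_q))=v(q+1)-\mu_\ell(\lambda_q)$. Finally $Z_q(\phi_q)=\frac q{q+1}(\phi_q,\phi_q)$. ∎

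## 3. An independence of theta functions

This section contains the geometric step. The odd prime $p\nmid D_K$ may equal $\ell$. If $p\ne\ell$, the group schemes below are constant and may be read as finite groups of points.

**Lemma 3.1.** *Let $\mathfrak a$ and $d$ be as in §2.2, and let $p^j\mid d$. Let $A$ be the coordinate ring of $E_{\mathfrak a}[p^j]$, let $y$ be its universal point, and put $W=V_{p,O}^{\mathfrak a_p}$. There is an isomorphism $t_y^*\mathcal L\simeq\mathcal L$ over $A$. It acts on sections through the factor at $p$, by some $R(y)\in\mathrm{GL}(W\otimes A)$. At each complex point $y$, the operator $R(y)$ is a multiple of $\rho(-y)$.*

*Proof.* The isomorphism exists because $d$ kills $y$ and $A$ is semilocal. The other claims hold at complex points by §2.2. This suffices, since $A$ is flat with reduced generic fibre. ∎

**Proposition 3.2.** *Let $\zeta_1,\dots,\zeta_r\in U_p$ be distinct modulo $T(\mathbb Q)$, and let $\phi_1,\dots,\phi_r\in\bigotimes_{q\ne p}V_{q,O}$ be primitive. There is a finitely generated submodule $W\subset V_{p,O}$ such that, for all $x_1,\dots,x_r\in\widehat K$, the linear forms*
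$$w\longmapsto\Theta\big(\rho(x_i)(\phi_i\otimes\omega(\zeta_i)w)\big)\qquad(1\le i\le r)$$
*on $W$ are linearly independent modulo $\mathfrak m$.*

*Proof.* Choose an $O_K$-ideal $\mathfrak a$ as in §2.2 whose prime-to-$p$ part fixes every $\phi_i$. Put $E_n=E_{p^n\mathfrak a}$ and $W_n=V_{p,O}^{p^n\mathfrak a_p}$. The sections $\phi_i\otimes\omega(\zeta_i)w$ define a map of vector bundles on $E_n^r$,
$$\alpha_n:W_n\otimes\mathcal O\longrightarrow\bigoplus_{i=1}^r\mathrm{pr}_i^*\mathcal L.$$
Let $D_n$ be the closed subscheme of the special fibre cut out by the $r\times r$ minors of $\alpha_n$. The isogeny $E_{n+1}\to E_n$ maps $D_{n+1}$ into $D_n$. By Lemma 2.2(a), it suffices to show that some $D_n$ is empty.

We prove this by induction on $r$. After shrinking $\mathfrak a$, we may assume that any $r-1$ components of $\alpha_0$ are jointly surjective on the whole special fibre. Suppose that no $D_n$ is empty. Let $E$ be the special fibre of $E_0$.

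*Step 1: $D_n$ is stable under translation by $(\zeta_iy)_i$ for $y\in E_n[p^{2n}]$.* Let $y$ be the universal point. The identity $\rho(\zeta_iy)\omega(\zeta_i)=\omega(\zeta_i)\rho(y)$ at complex points gives
$$R(\zeta_iy)\,\omega(\zeta_i)=c_i\,\omega(\zeta_i)R(y),\qquad c_i\in A^\times.$$
So the translation changes $\alpha_n$ only by isomorphisms of its source and target.

*Step 2: $D_0$ contains a coset of an abelian subvariety.* Let $H_n\subset E^r$ be the image of $E[p^n]$ under $(\zeta_1,\dots,\zeta_r)$. By Step 1, $D_0$ contains a translate of each $H_n$. The sets $\{z:z+H_n\subset D_0\}$ are closed, non-empty and decreasing, so they have a common point $z$.

The schematic closure of $\bigcup H_n$ is a subgroup scheme. Its reduced identity component $B$ is an abelian variety, and the quotient by $B$ is finite. Since $\bigcup H_n$ is $p$-divisible, $B$ contains every $H_n$. We have $z+B\subset D_0$.

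*Step 3: contradiction.* If $r=1$, then $B=E$, and a primitive section $\phi_1\otimes w$ vanishes identically modulo $\mathfrak m$. This is absurd.

Let $r\ge2$. On $z+B$ the map $\alpha_0$ has constant rank $r-1$, so its cokernel is a line bundle. Each $\mathrm{pr}_i^*\mathcal L$ surjects onto the cokernel, because the other components are jointly surjective. Therefore
$$\mathrm{pr}_1^*\mathcal L\simeq\mathrm{pr}_2^*\mathcal L\quad\text{on }z+B.$$
As $\mathcal L$ is ample, $\mathrm{pr}_2$ kills the reduced identity component of $\ker(\mathrm{pr}_1|_B)$. So $m\,\mathrm{pr}_2=\beta\circ\mathrm{pr}_1$ on $B$ for some $m\ge1$ and $\beta\in\operatorname{End}(E)$.

Restricting to the $H_n$ gives $\beta=m\zeta_2/\zeta_1$ on the $p$-divisible group of $E$. Thus $\beta$ commutes with $O_K$. But $K$ is its own centraliser in $\operatorname{End}(E)\otimes\mathbb Q$, also when $E$ is supersingular. Hence $\zeta_2/\zeta_1\in K\cap T_p=T(\mathbb Q)$, contrary to the hypothesis. ∎

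## 4. Non-vanishing of Hecke $L$-values modulo $\ell$

We now let $\nu$ vary. Assume that $\ell,p\nmid2\mathrm N(\operatorname{cond}\lambda)$. The case $\ell=p$ is allowed in §§4.1 and 4.2.

### 4.1. Setting

The group $G=T(\mathbb Q)\backslash T(\mathbb A_f)/U^p$ contains $U_p/O_K^\times$ with finite index. Its torsion subgroup $\Delta$ is finite, and $G/\Delta=\Gamma$ by class field theory. For $n\ge1$ the group $\Gamma_n=U_p\cap(1+p^nO_{K_p})$ embeds in $\Gamma$. A character $\nu$ of $\Gamma$ of conductor $p^n$, with $n\ge2$, has kernel $\Gamma_n$.

If $p$ splits we may assume $\epsilon(\lambda)=1$, as otherwise $\Xi^+_{\lambda,p}$ is empty. Write $\epsilon(\lambda)=(-1)^a$ with $a\in\{0,1\}$. The signs $\eta_q(r)$ of a rational number $r>0$ can be prescribed at the non-split primes, subject to the product formula. So by (W2) we can choose $\tau$ with $\epsilon_q(\lambda_q^*,\tau)=1$ for all $q\ne p$. Multiplying $\tau$ by a norm, we arrange that
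$$\operatorname{ord}_p\tau=-a,\qquad\text{and}\qquad\operatorname{ord}_\ell\tau=0\ \text{ if }\ell\ne p.$$
A character of conductor $p^n$ then lies in $\Xi^+_{\lambda,p}$ exactly when $p$ splits or $n\equiv a\pmod2$.

Put $\phi^p=\otimes_{q\ne p}\phi_q$, taking $1_{\mathbb Z_q}$ at good primes and the vector of Lemma 2.3 elsewhere. It is primitive by Lemma 2.2. Keep $\omega=\omega_\lambda$. If $U_p$ acts on $w\in V_p$ by $\nu^{-1}$, put
$$P_\nu(w)=\sum_{g\in C}\nu(g)\Theta(\omega(g)(\phi^p\otimes w)).$$
Proposition 2.1 and Lemma 2.3, applied to $\lambda\nu$, give
$$v(L^{\rm alg}(\nu))+v(Z_p(w))=\mu_\ell(\lambda)+2v(P_\nu(w)),\tag{4.1}$$
where $Z_p$ is formed with $\lambda\nu$.

For $g\in\Gamma$ define $\Lambda_g:V_{p,O}\to O$ by
$$\Lambda_g(w)=\sum_{h\in G,\ h\mapsto g}\Theta(\omega(h)(\phi^p\otimes w)).$$
Then $\Lambda_{gu}=\Lambda_g\circ\omega(u)$ for $u\in U_p$. Let $\nu$ have conductor $p^n$, let $w$ be $\Gamma_n$-fixed, and put $w_\nu=\sum_{u\in U_p/\Gamma_n}\nu(u)\omega(u)w$. Then
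$$P_\nu(w_\nu)=\#O_K^\times\sum_{g\in\Gamma/\Gamma_n}\nu(g)\Lambda_g(w).\tag{4.2}$$

### 4.2. Key tools

**Lemma 4.1.** *There is a finitely generated $W\subset V_{p,O}$ such that $\Lambda_1(\rho(x)W)\not\subset\mathfrak m$ for every $x\in K_p$.*

*Proof.* By weak approximation, represent $\Delta$ by ideles $h$ with $h_p\in U_p$. We check that the $h_p$ are distinct modulo $T(\mathbb Q)$. It is enough to show that a torsion class with $h_p=1$ is trivial. Write $h^m=\alpha u$ with $\alpha\in T(\mathbb Q)$ and $u\in U^p$. The component at $p$ gives $\alpha=1$. Since $T(\mathbb A_f^p)/U^p$ is torsion-free, $h\in U^p$.

Now
$$\Lambda_1(\rho(x)w)=\sum_h\Theta\big(\rho(h_px)(\omega(h^p)\phi^p\otimes\omega(h_p)w)\big),$$
and Proposition 3.2 applies. ∎

**Lemma 4.2.** *There is $s\ge1$ such that $L^{\rm alg}(\nu^b)\sim L^{\rm alg}(\nu)$ for all $\nu$ and all $b\in1+p^s\mathbb Z_p$.*

*Proof.* Let $\mathrm E_1(z,\mathfrak a)$ be the value at $\kappa=0$ of $\sum_{y\in\mathfrak a}(z+y)^{-1}|z+y|^{-\kappa}$. At non-zero torsion points it is algebraic, and Galois equivariant as a function of the curve, the differential and the point (cf. [dS, II.3]).

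Fix integral ideals $\mathfrak a_i$, prime to $p\,\mathrm N(\operatorname{cond}\lambda)$, representing the class group. Let $f$ be a positive integer divisible by $\operatorname{cond}(\lambda\nu)$. Sorting ideals by class gives
$$L^{\rm alg}(\nu)=\frac1{f\,\#O_K^\times}\sum_i\frac{\lambda\nu(\bar{\mathfrak a}_i)}{\mathrm N\mathfrak a_i}\sum_{x\in\mathfrak a_i^{-1}/f\mathfrak a_i^{-1}}\varepsilon_\nu(x)\,\mathrm E_1(\Omega_Kx/f,\Omega_K\mathfrak a_i^{-1}),$$
where $\varepsilon_\nu(x)=\lambda\nu((\bar x))/\bar x$ is a Dirichlet character.

Let $F\supset K$ be a number field containing the values of $\lambda$ on ideals. Enlarge it so that the pairs $(\mathbb C/\Omega_K\mathfrak a_i^{-1},dz)$ and the natural isogenies to them from $\mathbb C/\Omega_KO_K$ are defined over $F$. An element $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/F)$ acts on all their torsion points through one element of $\widehat O_K^\times$. So $L^{\rm alg}(\nu)^\sigma$ is a root of unity times $L^{\rm alg}(\nu^\sigma)$.

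The decomposition group at $v$ preserves $v$, and has open image under the $p$-adic cyclotomic character. The lemma follows. ∎

If $w\in V_p$ is fixed by $\omega(u)$ and by $\rho((u-1)x)$, the Heisenberg relation gives
$$\omega(u)\rho(x)w=\rho(ux)w=\psi(\langle ux,x\rangle/2)\,\rho(x)w.\tag{4.3}$$

**Lemma 4.3.** *Let $\nu\in\Xi^+_{\lambda,p}$ have conductor $p^n$ with $n\ge2$, and put $j=\lceil n/2\rceil$. There is $x_\nu\in p^{-j}O_{K_p}$ with $\operatorname{ord}_p\mathrm N(x_\nu)=-n-a$ such that*
$$\psi(\langle ux_\nu,x_\nu\rangle/2)=\nu^{-1}(u)\qquad(u\in\Gamma_j).$$

*Proof.* We have $\langle ux,x\rangle/2=\mathrm N(x)(u-\bar u)/4\tau$. The map $u\mapsto(u-\bar u)/4\tau$ is an isomorphism
$$\Gamma_j/\Gamma_n\simeq p^{j+a}\mathbb Z_p/p^{n+a}\mathbb Z_p.$$
So $\nu^{-1}(u)=\psi(c(u-\bar u)/4\tau)$ for some $c\in\mathbb Q_p$ of valuation $-n-a$. Either $p$ splits or $n+a$ is even. In both cases $c$ is the norm of an element of $p^{-j}O_{K_p}$. ∎

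### 4.3. Proof of Theorem 1.1

Let $\ell\ne p$, and let $\nu\in\Xi^+_{\lambda,p}$ have conductor $p^n$ with $n$ large. Let $\phi_p$ be the vector of Lemma 2.3 for $\lambda\nu$. On units, $\lambda_p\nu_p$ is non-trivial of $p$-power order, so $Z_p(\phi_p)\sim1$. By (4.1),
$$v(L^{\rm alg}(\nu))=\mu_\ell(\lambda)+2v(P_\nu(\phi_p))\ge\mu_\ell(\lambda).$$

Suppose that the inequality is strict. The vector $\phi_p$ generates the integral $\nu^{-1}$-eigenvectors over $O[T_p]$, so $P_\nu$ maps all of them into $\mathfrak m$. By Lemma 4.2 the same holds for every $\nu^b$ with $b\equiv1\pmod{p^s}$. Hence (4.2) gives
$$\sum_{g\in\Gamma/\Gamma_n}\nu^b(g)\Lambda_g(w)\equiv0\pmod{\mathfrak m}$$
for all $\Gamma_n$-fixed $w\in V_{p,O}$.

Average over $b$, which is allowed since $p\in O^\times$. Only the terms with $\nu(g)^{p^s}=1$ survive, so
$$\sum_{u\in\Gamma_{n-s}/\Gamma_n}\nu(u)\Lambda_1(\omega(u)w)\equiv0\pmod{\mathfrak m}.\tag{4.4}$$

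Take $W$ from Lemma 4.1 and $x_\nu$ from Lemma 4.3. For $u\in\Gamma_{n-s}$ we have $(u-1)x_\nu\in p^{\lfloor n/2\rfloor-s}O_{K_p}$. Once $n$ exceeds a bound depending only on $W$ and $s$, both $\omega(u)$ and $\rho((u-1)x_\nu)$ fix $W$ pointwise. By (4.3), $\Gamma_{n-s}$ then acts on $\rho(x_\nu)W$ by $\nu^{-1}$.

So (4.4) says that $p^s\Lambda_1(\rho(x_\nu)W)\subset\mathfrak m$. This contradicts Lemma 4.1. ∎

## 5. The case $\ell=p$

Here the averaging is replaced by a theta element $\vartheta\in O[[\Gamma]]$, and Lemma 4.1 shows that $\vartheta$ has non-zero image in $\mathbb F[[\Gamma]]$. If $c/2$ is its Weierstrass degree, then for $\nu$ of order $p^t\gg1$,
$$2v(\nu(\vartheta))=\frac c{p^{t-1}(p-1)}.\tag{5.1}$$

### 5.1. Split case

Let $\mathfrak p\mid p$ be the prime whose torsion on the CM curves is of multiplicative type. Use the split model in which $K_{\mathfrak p}$ acts by characters and the vector $1_{\mathbb Z_p}$ is again $1_{\mathbb Z_p}$.

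We claim that $V_{p,O}=\mathcal S(\mathbb Q_p,O)$ in this model. Apply Lemma 3.1 to an ideal with $\mathfrak a_p=p^jO_{K_p}$, and restrict $y$ to $E_{\mathfrak a}[\mathfrak p^{2j}]\simeq\mu_{p^{2j}}$. Dividing $R(y)$ by its eigenvalue on $1_{p^j\mathbb Z_p}$ shows that $\rho(-y)$ itself lies in $\mathrm{GL}(W\otimes A)$. The characters of $\mu_{p^{2j}}$ form a basis of $A$. So $W$ is the sum of its intersections with the eigenlines $\mathbb C\cdot1_{s+p^j\mathbb Z_p}$. Translations permute these lines transitively, and $1_{\mathbb Z_p}$ is primitive. This proves the claim. By Lemma 2.2(b), it follows that $\xi(p)\sim1$.

In Lemma 4.1 choose $x$ so that the functions in $\rho(x)W$ vanish near $0$. We obtain $s_0\ne0$ such that the functions $w_n=1_{s_0(1+p^n\mathbb Z_p)}$ satisfy $\Lambda_1(w_n)\notin\mathfrak m$ for some $n\ge1$. Then $\vartheta(g\Gamma_n)=\Lambda_g(w_n)$ defines a measure on $\Gamma$ which is non-zero modulo $\mathfrak m$.

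Let $\nu$ have conductor $p^n$. By (4.2), $P_\nu((w_n)_\nu)\sim\nu(\vartheta)$. The vector $(w_n)_\nu$ is a unit multiple of a $T_p$-translate of the vector in (2.3). The two constants in that formula are units here, since $1_{\mathbb Z_p}$ is $\rho(O_{K_p})$-fixed and pairs with itself to $1$. The Gauss sum lies in $\mathbb Q(\mu_{p^\infty})$, where complex conjugation preserves $v$, so its valuation is $n/2$. Now (4.1) and (5.1) prove Theorem 1.2 for split $p$. ∎

### 5.2. Inert case

**5.2.1. Setting.** We have $U_p=\mu_{p+1}\times\Gamma_1$. Let $\gamma$ be a topological generator of $\Gamma_1$.

The lattices $O_{K_p}\subset\mathfrak b_p\subset p^{-a}O_{K_p}$ give isogenies of supersingular formal groups over $O$. Let $\mathcal G$ and $\mathcal G'$ be the groups with torsion $K_p/p^{-a}O_{K_p}$ and $K_p/\mathfrak b_p$, and let $X$ and $Y$ be parameters on them. The ring $O[[Y]]$ is free over $O[[X]]$ with basis $Y^j$, $0\le j<p^a$.

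The group $\mathcal G$ is a Lubin–Tate group. So we may let $\mu_{p+1}$ act on $X$ by a faithful character, and at a point of order $p^i$,
$$v(X)=\delta_i:=\frac{p^{2-2i}}{p^2-1}.$$
If $a=0$, take $Y=X$. If $a=1$, the isogeny with kernel $\mathfrak b_p/O_{K_p}$ is, up to a unit, the product of $p$ translates of the parameter. Evaluating it and its derivative gives
$$v(Y(x))=p\,\delta_i\quad(x\notin\mathfrak b_p,\ \operatorname{ord}_px=-i),\qquad v(\Omega'/\Omega_K)=(p-1)\delta_1=\frac1{p+1}.\tag{5.2}$$

Let $V(0)\subset V_p$ be the space fixed by $\rho(O_{K_p})$. It has dimension $p^a$, and $V_p=\bigoplus_x\rho(x)V(0)$, the sum being over the torsion points of $\mathcal G$.

On $V(0)$ the group $\Gamma_1$ commutes with $\rho(p^{-a}O_{K_p})$, so it acts by a character. The group $\mu_{p+1}$ freely permutes the non-zero $\Gamma_1$-orbits of torsion points. Hence the multiplicity of this character in $V_p$ is congruent to $p^a$ modulo $p+1$. By (W2), a non-trivial character has multiplicity $0$ or $p+1$. So $\Gamma_1$ acts trivially on $V(0)$. By (W2) again, $V(0)$ is the trivial character of $\mu_{p+1}$ if $a=0$, and the sum of the $p$ non-trivial characters if $a=1$.

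**5.2.2. A free Iwasawa module.** Put $\mathcal M=\operatorname{Hom}_O(V_{p,O},O)$, with the action $uF=F\circ\omega(u)$. Let $\phi^0=\theta_0^{-1}1_{\mathbb Z_p}\in V(0)$. Identify $F\in\mathcal M$ with the function $F(x)=F(\rho(x)\phi^0)$ on $K_p$, so that $(\gamma F)(x)=F(\gamma x)$.

**Proposition 5.1.** *We have $\mathcal M=O[[Y]]\,e$ for an $O^\times$-valued function $e$. The invariants $\mathcal M^+=\mathcal M^{\mu_{p+1}}$ are free of rank one over $O[[\Gamma_1]]$.*

*Proof.* Put $e=\Theta(1_{\widehat{\mathbb Z}^p}\otimes\cdot)$. By Lemma 2.2(c), the section $1_{\widehat{\mathbb Z}^p}\otimes\phi^0$ generates $\mathcal L$ along $\mathcal G'$. So $e$ has unit values.

Let $W=V_{p,O}^{p^m\mathfrak b_p}$. The vectors $\rho(x)\phi^0$, with $x$ representing $\mathcal G'[p^m]$, form a basis of $W\otimes\mathbb C$. The forms $\Theta(\phi\otimes\cdot)$ with $\phi\in\mathcal S(\mathbb A_f^p,O)$ span $\operatorname{Hom}(W,O)$, because a primitive section has unit value at some torsion point of order prime to $p$.

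As functions of $x$, these forms are the restrictions to $\mathcal G'[p^m]$ of the sections $\phi\otimes\phi^0$ of $\mathcal L$ on prime-to-$p$ covers of $E_{2\mathfrak b}$. When $\deg\mathcal L>p^{2m}$, restriction is surjective by Riemann–Roch. Hence
$$\operatorname{Hom}(W,O)=e\cdot O[[Y]]/([p^m]Y).$$
The limit over $m$ gives the first claim. By the decomposition in §5.2.1, the action of $U_p$ is semilinear over $O[[X]]$.

If $a=0$, replace $e$ by its average over $\mu_{p+1}$. This has the same value at $0$, so it is still a generator. Write $\gamma e=\beta e$ with $\beta\in O[[Y]]^\times$. We find a divisor $Q$ of $\beta-1$ of Weierstrass degree $p+1$.

- If $a=0$, then $\beta$ is $\mu_{p+1}$-invariant and $\beta(0)=1$. Take $Q=X^{p+1}$.
- If $a=1$, then $\beta=1$ on the kernel of $\mathcal G'\to\mathcal G$, because $\gamma$ fixes $V(0)$. Also $e$ is even, so $\beta-1$ has a double zero at $0$. Take $Q=XY$.

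At $x_0=\tau/(\gamma-1)$, formula (4.3) shows that $\beta(x_0)$ is a root of unity of order $p^{1+a}$. By (5.2),
$$v(\beta(x_0)-1)=\frac1{p^a(p-1)}=v(Q(x_0)).$$
So $(\beta-1)/Q$ is a unit.

The endomorphism $\gamma-1$ of $\mathcal G'$ has degree $p^2$. Hence, for a suitable non-zero $\varpi\in\mathfrak m$, we have $[\gamma]Y\equiv Y$ modulo $(\varpi,Y^{p^2})$, and $\beta-1$ is $Y^{p+1}$ times a unit modulo $\varpi$. Since $p^2-1>p+1$, the operator $\gamma-1$ on $\mathcal M/\varpi$ sends a unit multiple of $Y^je$ to a unit multiple of $Y^{j+p+1}e$.

By completeness, $e,Ye,\dots,Y^pe$ is a basis of $\mathcal M$ over the local ring $O[[\Gamma_1]]$. The $p+1$ eigenspaces of $\mu_{p+1}$ are non-zero summands, so each is free of rank one. ∎

**5.2.3. The theta element.** Let $e^+$ generate $\mathcal M^+$. Each $\Lambda_g$ lies in $\mathcal M^+$, say $\Lambda_g=\alpha_ge^+$. Put
$$\vartheta=\sum_{g\in\Gamma/\Gamma_1}[g]\,\alpha_g^\iota\in O[[\Gamma]],$$
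where $\iota$ is inversion on $\Gamma_1$. By Lemma 4.1, $\alpha_1$ is non-zero modulo $\mathfrak m$, and hence so is $\vartheta$.

Let $\nu$ have conductor $p^n$, where $n=2m+a$ and $m$ is large. The element $x=x_\nu$ has order $p^m$ in $\mathcal G$. If $a=1$, multiply $x$ by an element of $\mu_{p+1}$ so that $(\gamma^{p^{m-1}}-1)x\notin\mathfrak b_p$. Put $h=p^{m+a-1}$. Then $\Sigma=\{\gamma^ix:0\le i<h\}$ represents the full preimage in $\mathcal G'$ of the $p^{m-1}$ points $\gamma^ix$ of $\mathcal G$.

By (4.3), $\Gamma_{m+a}$ acts on $\rho(x)\phi^0$ by $\nu^{-1}$. Put
$$\phi_\nu=\sum_{u\in U_p/\Gamma_{m+a}}\nu(u)\omega(u)\rho(x)\phi^0,\qquad S(\nu)=\sum_{i=0}^{h-1}\nu(\gamma^i)e^+(\gamma^ix).$$
By (4.2),
$$P_\nu(\phi_\nu)\sim\sum_{g\in\Gamma/\Gamma_1}\nu(g)\Lambda_g(\phi_\nu)=\nu(\vartheta)e^+(\phi_\nu)\sim\nu(\vartheta)S(\nu).\tag{5.3}$$

**Lemma 5.2.** *We have $v(Z_p(\phi_\nu))=\dfrac n2+\dfrac{ap}{p+1}$.*

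*Proof.* The vector $\varphi=\theta_0\phi_\nu$ is a sum of $(p+1)h$ orthonormal vectors, so $(\varphi,\bar\varphi)\sim h$. By (2.1) and (W2), $\bar\varphi=\kappa\varphi$ with $\kappa\bar\kappa=1$.

By Schur's lemma, each $\omega(u)$ is a multiple of an operator defined over $\mathbb Q(\mu_{p^\infty})$. Its trace on $V(0)$ is $1$, $p$ or $-1$, so it is itself defined over this field. Thus $\kappa\in\mathbb Q(\mu_{p^\infty})$, whence $v(\kappa)=v(\bar\kappa)=0$.

It follows that $Z_p(\phi_\nu)=\frac p{p+1}(\phi_\nu,\phi_\nu)\sim ph\,\theta_0^{-2}$. By Lemma 2.2(c) and (5.2), $v(\theta_0^2)=a\big(\frac1{p+1}-\frac12\big)$. ∎

Let $b$ run over the $h$ classes in $(1+p^m\mathbb Z)/p^{n-1}\mathbb Z$. The $\nu^b$ restrict to all the characters of $\Gamma_1$ that agree with $\nu$ on $\Gamma_{m+a}$. So the same $x$ serves for each of them.

**Lemma 5.3.** *We have*
$$\frac2h\sum_bv(S(\nu^b))=\frac{p-\epsilon(\lambda)p^{3-n}}{p^2-1}+\frac{ap}{p+1}.$$

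*Proof.* We compute the determinant of the image of $\mathcal M^+$ in $O^\Sigma$ from two sets of $h$ generators.

First, $\gamma^h$ acts on the image by $\nu^{-1}(\gamma^h)$. So the image is spanned by the $\gamma^ie^+$ with $0\le i<h$. Their determinant is a twisted circulant, and is $\sim\prod_bS(\nu^b)$.

Second, choose an $O[[X]]$-basis of $\mathcal M$ consisting of $\mu_{p+1}$-eigenvectors. The module $\mathcal M/X\mathcal M$ is a lattice in the dual of $V(0)$. So the basis can be labelled $f_j$ with $X^jf_j$ invariant, where $j=0$ if $a=0$, and $1\le j\le p$ if $a=1$. The $X^jf_j$ form a basis of $\mathcal M^+$ over $O[[X^{p+1}]]$. The image is therefore spanned by the $X^{(p+1)i+j}f_j$ with $0\le i<p^{m-1}$.

The determinant of these generators is the $p^a$-th power of the Vandermonde determinant of the $p^{m-1}$ numbers $X(\gamma^ix)^{p+1}$, times one determinant $\det(X^jf_j)$ for each fibre of $\Sigma\to\mathcal G$. We list the contributions to $2v(\det)/h$.

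The Vandermonde factor contributes
$$\sum_{0<i<p^{m-1}}\ \sum_{\zeta\in\mu_{p+1}}v\big(X(\gamma^ix-\zeta x)\big)=(p^{m-1}-1)p\,\delta_m+\sum_{k=1}^{m-1}(p^k-p^{k-1})\delta_k=\frac{p-p^{3-2m}}{p^2-1}.$$

If $a=0$, the fibre determinants are units. If $a=1$, compare the $f_j$ with the basis $e,Ye,\dots,Y^{p-1}e$. Up to a unit, each fibre determinant is $X^{p(p+1)/2}$ times the Vandermonde determinant of the values of $Y$ on the fibre. By (5.2), the fibres together contribute
$$(p+1)\delta_m+(p-1)p\,\delta_1=\frac{p^{3-2m}+p^{2-2m}}{p^2-1}+\frac p{p+1}.$$
Adding the contributions proves the lemma. ∎

**5.2.4. Proof of Theorem 1.2 for inert $p$.** Apply (4.1) to $\nu^b$ and $\phi_{\nu^b}$. By (5.1), (5.3) and Lemma 5.2,
$$v(L^{\rm alg}(\nu^b))=\mu_p(\lambda)+\frac c{p^{t-1}(p-1)}+2v(S(\nu^b))-\frac n2-\frac{ap}{p+1}.$$
For $m\ge s$ the left side is independent of $b$, by Lemma 4.2. Average over $b$ and apply Lemma 5.3. ∎
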